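\documentclass[a4paper,11pt]{article}

\usepackage[top=3.2cm, bottom=3cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Modasc}{\hat{\mathcal{A}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bell}{\mathrm{Bell}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\title{Modified ascent sequences and growth\\ below the Bell numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all the growth exponents of pattern classes of modified
ascent sequences. Such a class either grows at most exponentially or has
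at least $\lfloor n/3\rfloor!$ members of each large length $n$, and for
every real $\alpha\in[1/3,1]$ some class has $n^{\alpha n}e^{O(n)}$
members. We also compute the exponent of every single pattern.
The same construction gives hereditary classes of ordered graphs with
every exponent in $[2/3,1)$. This answers in the negative a question
asked by Balogh, Bollob\'as and Morris in 2006.
\end{abstract}

\section{Introduction}

Modified ascent sequences were introduced by Bousquet-M\'elou, Claesson,
Dukes and Kitaev~\cite{BMCDK} as an encoding of interval orders. They are
counted by the Fishburn numbers
$$
1,\;1,\;2,\;5,\;15,\;53,\;217,\;\dots,
$$
which grow like $n^ne^{O(n)}$~\cite{Za}. Forbidding a pattern can change
this growth in very different ways. Cerbai~\cite{Ce1,Ce2} proved a
conjecture of Duncan and Steingr\'imsson~\cite{DS} according to which each
of the patterns $212$, $1212$, $2132$, $2213$, $2231$ and $2321$ leaves the
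Bell numbers, of order $(n/\log n)^ne^{O(n)}$. Other short patterns, such
as $213$ and $1312$, leave only exponentially many sequences~\cite{Ce2}.
These results were found one pattern at a time. For permutations, the
theorem of Marcus and Tardos~\cite{MT} gives an exponential bound for all
patterns at once. Duncan and Steingr\'imsson raised the question of an
analogue for plain ascent sequences, where some patterns turned out to
allow superexponential growth~\cite{CCEG}.

In this paper we ask which growth is possible for a class of modified
ascent sequences defined by an arbitrary set of patterns. If a class $\cC$
has $|\cC_n|$ members of size $n$, we call
$$
\limsup_{n\to\infty}\frac{\log(1+|\cC_n|)}{n\log n}
$$
its \emph{exponent}. Exponential growth gives exponent $0$, while the Bell
and Fishburn numbers give exponent $1$. For other structures, the exponents
below $1$ are known to be scarce. They are exactly the numbers $1-1/k$,
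with $k$ a positive integer, both for hereditary classes of labelled
graphs (Balogh, Bollob\'as and Weinreich~\cite{BBW}) and for pattern classes
of set partitions (Gunby and P\'alv\"olgyi~\cite{GP}). Balogh, Bollob\'as
and Morris~\cite{BBM} asked whether the same jumps occur for graphs with a
linearly ordered vertex set. In terms of exponents, their question reads
as follows.

\begin{problem}\label{prob_bbm}
Let $k\ge1$. Is it true that no hereditary class of ordered graphs has an
exponent strictly between $1-1/k$ and $1-1/(k+1)$?
\end{problem}

The answer is yes for $k=1$, by a theorem of Bonnet, Giocanti, Ossona de
Mendez, Simon, Thomass\'e and Toru\'nczyk~\cite{TW}.

We show that modified ascent sequences have exactly one jump: their set of
exponents is $\{0\}\cup[1/3,1]$. Write $\Modasc_n(B)$ for the set of
modified ascent sequences of length $n$ that avoid every pattern in $B$.

\begin{theorem}\label{thm_main}
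Let $B$ be any set of patterns.
\begin{itemize}
\item[$(i)$] If some permutation is avoided by every member of
$\Modasc(B)$, then $|\Modasc_n(B)|$ grows at most exponentially.
\item[$(ii)$] Otherwise, $|\Modasc_n(B)|\ge\lfloor n/3\rfloor!$ for all
large $n$.
\end{itemize}
Moreover, for every real $\alpha\in[1/3,1]$ there is a set $B$ with
$|\Modasc_n(B)|=n^{\alpha n}e^{O(n)}$.
\end{theorem}

For a single pattern the familiar values $1-1/k$ come back, and the
exponent can be read off the pattern. Call $y$ \emph{special of rank $j$}
if $y=1v1w$, where the letters of $vw$ are distinct and greater than $1$,
and $v$ is increasing of length $j\ge0$.

\begin{theorem}\label{thm_single}
Let $y$ be a pattern.
\begin{itemize}
\item[$(i)$] If $y$ is a permutation, or is special of rank $0$ or $1$,
then $|\Modasc_n(y)|$ grows at most exponentially.
\item[$(ii)$] If $y$ is special of rank $j\ge2$, then
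$|\Modasc_n(y)|=n^{(1-1/j+o(1))n}$.
\item[$(iii)$] In all other cases, $|\Modasc_n(y)|\ge c^n\,\Bell(n)$ for an
absolute constant $c>0$ and all large $n$.
\end{itemize}
\end{theorem}

Thus the Bell numbers are reached, up to an exponential factor, by every
pattern that is neither a permutation nor special. The shortest pattern of
intermediate growth is $1231$, with exponent $1/2$.

The construction behind Theorem~\ref{thm_main} also settles
Problem~\ref{prob_bbm}, in the negative, for every $k\ge3$.

\begin{theorem}\label{thm_graphs}
For every real $\alpha\in[2/3,1)$ there is a hereditary class $\cP$ of
ordered graphs with $|\cP_n|=n^{\alpha n}e^{O(n)}$. It can be taken to
consist of forests of bounded degree and to be closed under deleting edges.
\end{theorem}

In Section~\ref{sec_prel}, we give the definitions, state the three known
theorems that we use, and prove some general facts on subsequences of
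modified ascent sequences.

In Section~\ref{sec_gap}, we prove that there is no exponent between $0$
and $1/3$.

In Section~\ref{sec_continuum}, we construct classes of multidimensional
permutations with a prescribed real exponent, and use them to complete the
proof of Theorem~\ref{thm_main}. We also determine all the exponents of
such classes in each dimension.

In Section~\ref{sec_single}, we prove Theorem~\ref{thm_single}, and in
Section~\ref{sec_graphs} we prove Theorem~\ref{thm_graphs}. Some open
questions are collected in Section~\ref{sec_final}.

\section{Preliminaries}\label{sec_prel}

Let $[n]=\{1,\dots,n\}$. The letters $c$ and $C$ denote positive constants
that do not depend on the size variables $n$ and $m$, and may change from
line to line. By $f(n)=g(n)e^{O(n)}$ we mean that
$c^ng(n)\le f(n)\le C^ng(n)$ for all large $n$.

A word $x=x_1\cdots x_n$ over the positive integers \emph{contains} a word
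$y$ if some subsequence of $x$ is order isomorphic to $y$, with equal
letters corresponding to equal letters. Otherwise $x$ \emph{avoids} $y$.
A \emph{pattern}, or \emph{Cayley permutation}, is a word whose set of
letters is $[t]$ for some $t$. It is a \emph{permutation} if its letters
are distinct.

An \emph{$N$-grid} in $x$ consists of $N$ disjoint intervals of positions,
the \emph{columns}, and $N$ disjoint intervals of values
$R_1<\dots<R_N$, the \emph{rows}, such that each column contains a letter
of each row. There is a permutation of length $N^2$ every occurrence of
which yields an $N$-grid.

\subsection{Modified ascent sequences}

An entry $x_i$ is \emph{new} if it is the leftmost copy of its letter, and
a \emph{repeat} otherwise. We call $x$ \emph{modified} if, for each $i>1$,
$$
x_i\text{ is new}\quad\iff\quad x_{i-1}<x_i.
$$
By a result of Cerbai and Claesson~\cite{CC}, which we take as the
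definition, the set $\Modasc$ of \emph{modified ascent sequences} consists
of the modified Cayley permutations. For instance, $141233551$ is modified
and $1212$ is not. Every modified word is order isomorphic to a unique
member of $\Modasc$, and we identify the two.

A \emph{class} is a set of the form $\cC=\Modasc(B)$. Equivalently, it is a
subset of $\Modasc$ that contains every modified subsequence of each of its
members. Prefixes of modified words are modified, and a member of
$\Modasc_n$ with $t$ distinct letters can be extended by one entry in
$t+1$ ways. Hence every class satisfies
\begin{equation}\label{eq_prefix}
|\cC_{n+1}|\le(n+1)\,|\cC_n|.
\end{equation}
In particular, no exponent exceeds $1$.

\subsection{Orders and set partitions}

A \emph{$D$-order} of size $m$, or $D$-dimensional permutation, is a set of
$m$ points with $D$ linear orders, taken up to isomorphism. There are
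$(m!)^{D-1}$ of them, and $2$-orders are permutations. A \emph{class} of
$D$-orders is a set $\cD$ of them that is closed under deleting points. For
a nonempty $J\subseteq[D]$, we write $\cD^J$ for the class obtained by
keeping only the orders indexed by $J$.

A $D$-order of size $m$ determines a partition of $[Dm]$ with one block for
each point: a point of rank $r_i$ in the $i$th order gives the block
$\{(i-1)m+r_i:i\in[D]\}$. A set partition \emph{contains} another if its
restriction to some subset is order isomorphic to it.

We use the following three results.

\begin{theorem}[Marcus and Tardos~\cite{MT}]\label{thm_MT}
The number of permutations of length $n$ that avoid a fixed permutation is
at most $C^n$.
\end{theorem}

\begin{theorem}[Gunby and P\'alv\"olgyi~\cite{GP}]\label{thm_GP}
Let $j\ge1$ and let $\pi$ be the set partition determined by a fixed
$(j+1)$-order. The number of partitions of $[n]$ that do not contain $\pi$
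is at most $C^nn^{(1-1/j)n}$.
\end{theorem}

\begin{theorem}[Fishburn and Graham~\cite{FG}]\label{thm_FG}
For all $d$ and $N'$ there is an $N$ with the following property. Every
linear order on $[N]^d$ has a subgrid $Z_1\times\dots\times Z_d$, with all
$|Z_i|=N'$, on which it is lexicographic, after permuting the coordinates
and reversing some of them.
\end{theorem}

\subsection{General results on $\Modasc$}

The next observation is used throughout the paper.

\begin{lemma}\label{lem_straddle}
Let $x$ be modified and let $p<q$. If $x_q<x_i$ whenever $p\le i<q$, then
the letter $x_q$ occurs before position $p$.
\end{lemma}
\begin{proof}
Since $x_{q-1}>x_q$, the entry $x_q$ is a repeat, and its letter does not
occur in $x_p\cdots x_{q-1}$.
\end{proof}

A subsequence of a modified word need not be modified. The following lemma
says that any $r$ letters lie in a short modified subsequence.

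\begin{lemma}\label{lem_closure}
Let $x$ be modified and let $S_0$ be a set of $r\ge1$ letters of $x$. Then
$x$ has a modified subsequence of length at most $2r^2$ that contains every
letter of $S_0$ and no letter greater than $\max S_0$.
\end{lemma}
\begin{proof}
We select entries from right to left. At each stage the leftmost selected
entry $x_q$ is new, and we keep a set $S$ of letters whose new entries lie
before $q$ and are still to be selected. We start by selecting the rightmost
new entry $x_q$ with letter in $S_0$, and let $S=S_0\setminus\{x_q\}$.

While $S$ is nonempty, let $x_p$ be the rightmost new entry with letter in
$S$. Select it and remove its letter from $S$.
\begin{itemize}
\item If $x_p<x_q$, we do nothing more, and call the step \emph{short}.
\item If $x_p>x_q$, we call the step \emph{long}. Since $x_{q-1}<x_q$, the
smallest letter $d$ strictly between positions $p$ and $q$ is less than
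$x_q$. Select its first copy in this range and put $d$ in $S$. By
Lemma~\ref{lem_straddle}, $d$ occurs before $p$.
\end{itemize}
Then replace $q$ by $p$. In the resulting subsequence, each new entry of $x$
other than the first one selected from the left follows a smaller entry.
Each repeat follows a larger entry, and the new entry with its letter has
been selected too. So the subsequence is modified.

Short steps decrease $|S|$. Long steps do not increase it, and leave $S$
nonempty. Thus there are at most $r-1$ short steps, and each maximal series
of long steps is followed by one. During such a series $x_q$ increases,
while the letters put in $S$ are smaller than $x_q$. The series therefore
removes only letters that were in $S$ when it began, and has at most $r-1$
steps. In total we select at most $1+(r-1)+2(r-1)^2\le2r^2$ entries.
\end{proof}

Part $(i)$ of Theorem~\ref{thm_main} is a standard consequence of
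Theorem~\ref{thm_MT}.

\begin{proposition}\label{prop_exp}
The number of Cayley permutations of length $n$ that avoid a fixed
permutation $\pi$ is at most $C^n$.
\end{proposition}
\begin{proof}
Turn a Cayley permutation $x$ into a permutation $x'$ by replacing the
copies of each letter with consecutive integers, from left to right. Then
$x$ is determined by $x'$ and a composition of $n$. Let $\pi'$ be obtained
from $\pi$ by replacing each letter $i$ with the two letters $2i,\,2i-1$.
A decreasing pair of entries of $x'$ comes from a strictly decreasing pair
in $x$. So, in an occurrence of $\pi'$ in $x'$, the entries playing the odd
letters form an occurrence of $\pi$ in $x$. Now apply
Theorem~\ref{thm_MT} to $\pi'$.
\end{proof}

\section{The gap below $1/3$}\label{sec_gap}

In this section we prove part $(ii)$ of Theorem~\ref{thm_main}. A large grid
gives us high letters in any order we like. To obtain a modified
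subsequence, we must separate them by low repeats. We show that either many
such repeats have their first copies far to the left, or each high letter
can be enclosed between two nearby copies of a low letter.

\begin{proposition}\label{prop_gap}
Let $\cC$ be a class such that every permutation is contained in some member
of $\cC$. Then $|\cC_n|\ge\lfloor n/3\rfloor!$ for all large $n$.
\end{proposition}
\begin{proof}
Fix a large $n$, and let $r=\lceil n^{2/5}\rceil$ and $K=r(n+1)$. Choose
$x\in\cC$ with an $N$-grid, where $N$ is large enough in terms of $n$. By
enlarging the columns, we may assume that there are no gaps between them.
Call a letter \emph{low} if it is at most $\max R_1$, and \emph{high}
otherwise. For $p\ge0$, call a column \emph{$p$-old} if it lies after
position $p$ and contains a low letter that occurs in $x_1\cdots x_p$.

\medskip\noindent
\emph{Case 1: for some $p$, at least $K$ columns are $p$-old.}
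Taking every $(n+1)$th of these columns, we find positions
$p=q_0<q_1<\dots<q_r$ with the following properties. Each letter
$b_i=x_{q_i}$ with $i\ge1$ is low and occurs in $x_1\cdots x_p$, and there
are at least $n$ whole columns between $q_{i-1}$ and $q_i$. By
Lemma~\ref{lem_closure}, the prefix $x_1\cdots x_p$ has a modified
subsequence $u$ of length at most $2r^2$ that consists of low letters and
contains all the $b_i$.

Let $s=n-|u|-r$ and let $f:[s]\to[r]$ be a surjection. Between $q_{i-1}$ and
$q_i$ we can choose an increasing subsequence $A_i$ with one letter from
each row $R_{t+1}$ such that $f(t)=i$. The word
$$
u\;A_1b_1\;A_2b_2\cdots A_rb_r
$$
is a modified subsequence of $x$ of length $n$, and its pattern determines
$f$. There are at least $r^{s-r}=n^{(2/5-o(1))n}$ surjections, which is more
than $\lfloor n/3\rfloor!$.

\medskip\noindent
\emph{Case 2: for every $p$, fewer than $K$ columns are $p$-old.}
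A \emph{window} is a set of consecutive columns. It is \emph{$p$-fresh} if
it lies after $p$ and has no $p$-old column. Any window of $M$ columns after
$p$ contains a $p$-fresh window of at least $M/K-1$ columns.

Let $m=\lceil n/3\rceil$ and $e_0=0$, and let $W_1$ be the window of all
columns. For $i=1,\dots,m$, suppose that we have an $e_{i-1}$-fresh window
$W_i$. Let $X_i$ be its first column and let $p_i$ be the last position of
$X_i$. Choose a $p_i$-fresh window $W_i'\subseteq W_i$ that omits the first
two columns of $W_i$. Let $e_i$ be the position just before $W'_i$, and
choose an $e_i$-fresh window $W_{i+1}\subseteq W'_i$. All these choices are
possible if $N$ is large enough.

Take any high entry $a_i=x_p$ in $X_i$, and let $b_i$ be the smallest letter
of $x_{p+1}\cdots x_{e_i}$. This range lies in $W_i$ and includes its second
column, so $b_i$ is low. By Lemma~\ref{lem_straddle}, $b_i$ also occurs
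before $p$. That occurrence is after $e_{i-1}$, because $W_i$ is
$e_{i-1}$-fresh. Hence $b_ia_ib_i$ is a subsequence of
$x_{e_{i-1}+1}\cdots x_{e_i}$.

We claim that every letter in $W'_i$ exceeds $b_i$. If not, consider the
first entry of $W'_i$ that is at most $b_i$. Its letter is low and occurs
before $p$: we have just seen this if it equals $b_i$, and otherwise it
follows from Lemma~\ref{lem_straddle}. This is impossible, since $W'_i$ is
$p_i$-fresh.

As $b_{i+1}$ occurs in $W_{i+1}\subseteq W'_i$, we get $b_1<\dots<b_m$.
Therefore
$$
b_1a_1b_1\;b_2a_2b_2\;\cdots\;b_ma_mb_m
$$
is a modified subsequence of $x$ whenever the $a_i$ are distinct. By
choosing their rows, we can put the $a_i$ in any relative order. The
prefixes of length $n$ of these words give at least $\lfloor n/3\rfloor!$
members of $\cC_n$.
\end{proof}

\section{A continuum of exponents}\label{sec_continuum}

\subsection{Orders from point sets}

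We order a set of points of $\R^k$ by $D$ linear forms and break ties
arbitrarily. The more ties there are, the more $D$-orders we get, and a
hereditary sparsity condition lets us tune their number. Breaking ties in a
structured set of points is the idea behind the known lower bounds for
pattern-avoiding $D$-orders~\cite{Ci,GP}. Sparsity conditions imposed on all
subsets were used by Balogh, Bollob\'as and Weinreich~\cite{BBW2} to build
classes of labelled graphs that grow faster than the Bell numbers.

Fix integers $D\ge k\ge2$ and a real $\gamma\in[0,1-1/k]$. For $j\in[D]$,
let
$$
\beta_j=
\begin{cases}
j-1 & \text{if } j\le k,\\
k-1+(j-k)\gamma & \text{if } j\ge k.
\end{cases}
$$

\begin{proposition}\label{prop_orders}
There is a class $\cD$ of $D$-orders such that
$$
|\cD_m|\ge c^mm^{\beta_Dm}
\qquad\text{and}\qquad
|\cD^J_m|\le C^mm^{\beta_{|J|}m}
$$
for all $m\ge1$ and all nonempty $J\subseteq[D]$.
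\end{proposition}
\begin{proof}
For $i\in[D]$ and $z\in\R^k$, let
$\ell_i(z)=z_1+iz_2+\dots+i^{k-1}z_k$. Any $k$ of these forms are linearly
independent. A \emph{slab} is a level set of one of them. Given $u$ slabs,
at most $u^k$ points lie on $k$ or more of them.

Let $\sigma=1/(1-\gamma)\in[1,k]$, and let $\kappa\ge e$ be a constant, to be
fixed later. Call a finite set $S\subseteq\R^k$ \emph{admissible} if, for
every $u\ge1$ and every $u$ slabs, at most $\kappa u^\sigma$ points of $S$
lie on $k$ or more of them. Let $\cD$ consist of the $D$-orders on
admissible sets in which $\ell_i$ is weakly increasing along the $i$th
order, for each $i$. Subsets of admissible sets are admissible, so $\cD$ is
a class.

\medskip\noindent
\emph{Upper bound.}
Let $j=|J|$. For $j\le k$ the trivial bound $(m!)^{j-1}$ suffices, so let
$j>k$. Consider a member of $\cD^J_m$ on an admissible set $S$. For $i\in J$,
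the \emph{$i$-class} of a point $z\in S$ is the set of points of $S$ with
the same value of $\ell_i$. Let $J(z)\subseteq J$ be a set of $k$ indices
$i$ for which the $i$-class of $z$ is largest, and let $s(z)$ be the size of
the smallest of these $k$ classes.

At most $Dm/t$ slabs contain $t$ or more points of $S$. Take
$t=2^am^\gamma$, with $a\ge0$ an integer. Since $(1-\gamma)\sigma=1$,
admissibility gives
$$
|\{z\in S:\;s(z)\ge2^am^\gamma\}|
\le\kappa\bigl(2^{-a}Dm^{1-\gamma}\bigr)^\sigma
\le\kappa D^\sigma2^{-a}m.
$$
Summing over $a$, we obtain
$\sum_z\log_2\bigl(s(z)/m^\gamma\bigr)\le2\kappa D^\sigma m$, and so
\begin{equation}\label{eq_ties}
\prod_{z\in S}s(z)\le C^mm^{\gamma m}.
\end{equation}

For each $z\in S$, let $\delta_z\in\R^k$ be the vector such that, for all
$i\in J(z)$, the value $\ell_i(\delta_z)$ is the rank of $z$ in the $i$th
order. Move $z$ to $z+\varepsilon\delta_z$, with $\varepsilon>0$ small, and
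then remove any remaining ties by a much smaller perturbation. The forms
$\ell_i$, for $i\in J$, now define a $j$-order $\rho$ with no ties to break.
Each $i$-class is an interval of the $i$th order of $\rho$. Within it, the
points $z$ with $i\in J(z)$ are in their original relative order.

The original $j$-order can therefore be recovered from the following data.
\begin{itemize}
\item The $j$-order $\rho$. With labelled points, it is determined by a
region of an arrangement of at most $Dm^2$ hyperplanes in $\R^{km}$. There
are at most $(eDm/k)^{km}$ regions, and each $\rho$ has $m!$ labellings. So
there are at most $C^mm^{(k-1)m}$ choices.
\item The division of each order into classes, and the sets $J(z)$. There
are at most $4^{Dm}$ choices.
\item For each $z$ and each $i\in J\setminus J(z)$, the original rank of $z$
within its $i$-class. Given the previous data, there are at most
$\prod_zs(z)^{j-k}$ choices.
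\end{itemize}
By~\eqref{eq_ties}, the product of these bounds is at most
$C^mm^{\beta_jm}$.

\medskip\noindent
\emph{Lower bound.}
Let $L=\lceil m^{1-\gamma}\rceil$, so that $L\le m\le L^\sigma\le L^k$. At
most $C_0L$ slabs meet the grid $[L]^k$, where $C_0=kD^k$. We claim that,
for a suitable $\kappa$, a uniformly random $m$-subset $S$ of this grid is
admissible with probability at least $1/2$.

If $\sigma=k$, then every set is admissible. Let $\sigma<k$. We need only
consider slabs that meet the grid, and only $u<L$, since $m\le L^\sigma$.
Fix $u$ slabs and let $T=\lceil\kappa u^\sigma\rceil\ge\kappa u$. The
probability that $T$ points of $S$ each lie on $k$ or more of these slabs is
at most
$$
\binom{u^k}{T}\Bigl(\frac{m}{L^k}\Bigr)^{T}
\le\Bigl(\frac{e\,u^kL^{\sigma-k}}{T}\Bigr)^{T}
\le\Bigl(\frac{e}{\kappa}\Bigl(\frac{u}{L}\Bigr)^{k-\sigma}\Bigr)^{\kappa u}.
$$
The slabs can be chosen in at most $(eC_0L/u)^u$ ways. Fix $\kappa$ so that
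$\kappa(k-\sigma)\ge1$ and $eC_0(e/\kappa)^\kappa\le1/3$. Then $S$ fails to
be admissible with probability at most $\sum_{u\ge1}3^{-u}=1/2$, as claimed.

There are thus at least $\frac12(L^k/m)^m$ admissible $m$-subsets of the
grid. For each of them and each $i$, there are at most $C_0L$ $i$-classes,
so the ties of $\ell_i$ can be broken in at least $m!/(C_0L)^m$ ways. The
set and the way its ties were broken are determined by the resulting
$D$-order, together with the sorted lists of values of
$\ell_1,\dots,\ell_k$. These are weakly increasing lists of $m$ positive
integers of size at most $C_0m$, so there are at most $C^m$ possibilities
for them. Hence
$$
|\cD_m|\ge c^m\Bigl(\frac{L^k}{m}\Bigr)^{m}\Bigl(\frac{m}{L}\Bigr)^{Dm}.
$$
Since $m^{1-\gamma}\le L\le2m^{1-\gamma}$ and
$k(1-\gamma)-1+D\gamma=\beta_D$, the lower bound follows.
\end{proof}

Together with the known bounds, this determines all the exponents in each
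dimension.

\begin{corollary}\label{cor_orders}
For $D\ge3$, the set of exponents of classes of $D$-orders is
$$
\{0\}\;\cup\;\Bigl[1,\;D-1-\tfrac{1}{D-1}\Bigr]\;\cup\;\{D-1\}.
$$
\end{corollary}
\begin{proof}
If each class $\cD^{\{1,i\}}$ with $i>1$ omits a permutation, then $\cD$
grows at most exponentially by Theorem~\ref{thm_MT}. Otherwise
$|\cD_m|\ge m!$. If $\cD$ omits some $D$-order, then the set partitions
determined by its members do not contain the corresponding partition. By
Theorem~\ref{thm_GP}, its exponent is then at most
$D\bigl(1-\frac1{D-1}\bigr)=D-1-\frac1{D-1}$.

Conversely, the values $0$ and $D-1$ are attained by trivial classes.
Proposition~\ref{prop_orders} gives every exponent in $[k-1,D(1-1/k)]$, for
$2\le k\le D-1$. These intervals cover the stated one, because
$D(1-1/k)\ge k$ when $2\le k\le D-2$.
\end{proof}

\subsection{From orders to modified ascent sequences}

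The next result completes the proof of Theorem~\ref{thm_main}.

\begin{proposition}\label{prop_realize}
For every $\alpha\in[1/3,1]$ there is a class $\cC\subseteq\Modasc$ with
$|\cC_n|=n^{\alpha n}e^{O(n)}$.
\end{proposition}
\begin{proof}
For $\alpha=1$ take $\cC=\Modasc$. Otherwise, let $k\ge2$ be the smallest
integer with $\alpha<1-1/k$. Then $\alpha\ge\frac{k-1}{k+1}$. Indeed, for
$k=2$ this is our assumption, and for $k\ge3$ we have
$\alpha\ge\frac{k-2}{k-1}\ge\frac{k-1}{k+1}$. Choose $D>k$ so large that
$$
\gamma=\alpha+\frac{\alpha(k+1)-(k-1)}{D-k}
$$
is at most $1-1/k$. With these parameters $\beta_D=\alpha(D+1)$, and
\begin{equation}\label{eq_beta}
\beta_j\le\alpha(j+1)\qquad\text{for all }j\in[D].
\end{equation}
For $j\le k$, this follows from $\frac{j-1}{j+1}\le\frac{k-1}{k+1}$. For
$k\le j\le D$, both sides are affine in $j$ and the inequality holds at both
ends.

Let $\cD$ be given by Proposition~\ref{prop_orders}. Take a member of
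$\cD_m$ and number its points $1,\dots,m$ along the first order. For
$2\le t\le D$, let $a_{i,t}$ be $(t-1)m$ plus the rank of point $i$ in the
$t$th order. Concatenate the \emph{blocks}
$$
i\;\;a_{i,2}\;a_{i,3}\cdots a_{i,D}\;\;i\qquad(i=1,\dots,m).
$$
The result is a modified ascent sequence of length $(D+1)m$ that determines
the $D$-order. We call its letters $1,\dots,m$ \emph{low}, and say that the
\emph{high} letter $a_{i,t}$ is in \emph{band} $t$. Let $\cC$ be the class
of all modified subsequences of these words. Then
$|\cC_{(D+1)m}|\ge|\cD_m|$, and~\eqref{eq_prefix} gives
$|\cC_n|\ge c^nn^{\alpha n}$ for all $n$.

For the upper bound, consider a modified subsequence $x$ of length $n$. Call
a block \emph{complete} if both of its low entries are in $x$. Suppose that
a high entry $a$ of $x$ is followed in $x$ by some low entry. The first such
entry comes after a larger one, so it is a repeat in $x$. Its first copy is
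then in $x$ and precedes $a$, so $a$ lies in a complete block. The other
high entries form a suffix of $x$, which is increasing because they are all
new.

The \emph{type} of a complete block is the set $J$ consisting of $1$ and the
bands of its high entries in $x$. Such a block has $|J|+1$ entries in $x$.
If there are $m_J$ blocks of type $J$, then their order by position and
their orders by value in each band form a member of $\cD^J_{m_J}$. The
pattern of $x$ is determined by these members and by two words of length at
most $n$ over a fixed alphabet. The first word gives the role of each
position: a low entry that opens or closes a complete block, another low
entry, a high entry of a given band in a block, or an entry of the suffix.
The second word lists the high letters in increasing order, giving for each
its band and the type of its block, or saying that it is in the suffix.
The first word also fixes the numbers $m_J$. By
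Proposition~\ref{prop_orders} and~\eqref{eq_beta},
$$
|\cC_n|\le C^n\max\prod_Jm_J^{\beta_{|J|}m_J}
\le C^n\max\prod_Jn^{\alpha(|J|+1)m_J}\le C^nn^{\alpha n},
$$
where the maximum is over all $(m_J)$ with $\sum_J(|J|+1)m_J\le n$.
\end{proof}

\begin{example*}
Let $D=m=3$, and let the points $1,2,3$ have ranks $2,3,1$ in the second
order and $3,1,2$ in the third. The corresponding sequence is
$1591\;2672\;3483$. Its modified subsequence $191\;262\;348$ has complete
blocks of types $\{1,3\}$ and $\{1,2\}$, and the suffix $48$.
\end{example*}

\section{Single patterns}\label{sec_single}

In this section we prove Theorem~\ref{thm_single}. Permutations are covered
by Proposition~\ref{prop_exp}. Let us start with the lower bounds.

\begin{proposition}\label{prop_bell}
If $y$ is neither a permutation nor special, then
$|\Modasc_n(y)|\ge c^n\,\Bell(n)$ for all large $n$.
\end{proposition}
\begin{proof}
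Consider the following three families of modified ascent sequences of
length $n$. In each, $A_1,\dots,A_r$ are nonempty increasing words that
together use each of the remaining, larger letters once.
\begin{align*}
(a)\quad&1A_1\;1A_2\;\cdots\;1A_r,\\
(b)\quad&12\cdots r\;A_11\;A_22\;\cdots\;A_rr,\\
(c)\quad&1A_11\;2A_22\;\cdots\;rA_rr.
\end{align*}
If a letter other than $1$ is repeated in $y$, then family $(a)$ avoids $y$.
Suppose that $1$ is the only repeated letter. If it occurs three or more
times, or if $y_1\ne1$, then family $(b)$ avoids $y$. Otherwise $y=1v1w$,
where $v$ is not increasing, and family $(c)$ avoids $y$.

Each family has at least $r^{n-3r}$ members. For
$r=\lceil n/\log n\rceil$ this is at least $(cn/\log n)^n$, and
$\Bell(n)=(n/\log n)^ne^{O(n)}$.
\end{proof}

\begin{proposition}\label{prop_special_lower}
If $y$ is special of rank $j\ge2$, then
$|\Modasc_n(y)|\ge n^{(1-1/j-o(1))n}$.
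\end{proposition}
\begin{proof}
Fix $s\ge1$, and divide the $s(j-1)m$ values that follow $m$ into $s(j-1)$
intervals of size $m$. Concatenate the blocks
$$
i\,A_{i,1}\;i\,A_{i,2}\;\cdots\;i\,A_{i,s}\;i\qquad(i=1,\dots,m).
$$
Here $A_{i,1}$ is increasing and has one letter from each of the top $j-1$
intervals, $A_{i,2}$ is increasing and has one letter from each of the next
$j-1$ intervals, and so on. Every value greater than $m$ is used once. This
gives $(m!)^{s(j-1)}$ modified ascent sequences of length $(sj+1)m$. They
avoid $y$, because the larger letters between two equal ones have no
increasing subsequence of length $j$. By~\eqref{eq_prefix}, we get
$|\Modasc_n(y)|\ge c^nn^{ns(j-1)/(sj+1)}$, where $c$ depends on $s$. Now let
$s$ tend to infinity.
\end{proof}

The upper bounds rest on the following way of finding a special pattern.

\begin{lemma}\label{lem_find}
Let $y=1v1w$ be special of rank $j\ge1$, with $v=v_1\cdots v_j$. Let $x$ be
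a modified word with a $|y|$-grid. Suppose that, before the first column,
$x$ has an increasing factor with a letter from each of the rows
$R_{v_1},\dots,R_{v_j}$. Then $x$ contains $y$.
\end{lemma}
\begin{proof}
Let $p$ be the position of a letter from $R_{v_1}$ in the factor. Let $q$ be
the first position after $p$ with $x_q\le\max R_1$. Then $q$ comes after the
factor, and at the latest in the first column. By Lemma~\ref{lem_straddle},
the letter $x_q$ occurs before $p$. This gives an occurrence of $1v1$, and
the remaining columns supply the letters of $w$.
\end{proof}

For $j=1$, a single entry is an increasing factor, so every modified word
with a $(|y|+1)$-grid contains $y$. Hence all the members of $\Modasc(y)$
avoid a fixed permutation, and Proposition~\ref{prop_exp} applies. A special
pattern of rank $0$ is contained in one of rank $1$, so the same holds for
it. This proves part $(i)$ of Theorem~\ref{thm_single}. It remains to prove
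the upper bound in part $(ii)$.

\begin{proposition}\label{prop_special_upper}
If $y=1v1w$ is special of rank $j\ge2$, then for $n\ge2$
$$
|\Modasc_n(y)|\le(C\log n)^{2n}\,n^{(1-1/j)n}.
$$
\end{proposition}
\begin{proof}
Let $x\in\Modasc_n(y)$ and split it into its maximal strictly increasing
factors, the \emph{runs}. Say that there are $r$ of them. The repeats of $x$
are the first entries of all runs but the first, and the entries that do not
start a run carry each of the letters $2,\dots,n-r+1$ once. Let $P(x)$ be
the partition of $[n]$ whose $i$th block is
$$
\{i\}\cup\{r+a-1:\;a\text{ is a letter of the $i$th run other than its first}\}.
$$
We call $1,\dots,r$ the \emph{markers}, and identify the other elements with
the corresponding letters. The partition $P(x)$ determines all of $x$ except
the values of its repeats. We bound the number of partitions first, and then
the number of ways to fill in the repeats.

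\medskip\noindent
\emph{The partitions.}
Let $N$ be large in terms of $y$. Order the points $z=(z_0,\dots,z_j)$ of
$[N]^{j+1}$ by each of their coordinates, breaking ties in a fixed way, and
let $\pi$ be the set partition determined by this $(j+1)$-order. We claim
that $P(x)$ does not contain $\pi$. By Theorem~\ref{thm_GP}, there are then
at most $C^nn^{(1-1/j)n}$ choices for $P(x)$.

Suppose that $P(x)$ contains $\pi$. Then there are intervals
$$
I_{0,1}<\dots<I_{0,N}<I_{1,1}<\dots<I_{1,N}<\dots<I_{j,N}
$$
of $[n]$, and distinct runs indexed by the points $z\in[N]^{j+1}$, such that
the block of run $z$ meets $I_{i,z_i}$ for every $i$. We may assume that
these intervals are minimal. The only marker in a block is its smallest
element, so the intervals $I_{i,s}$ with $i\ge1$ consist of letters.

By Theorem~\ref{thm_FG}, there is a subgrid $Z_0\times\dots\times Z_j$, with
sides of size $|y|+2$, on which the order of the runs is lexicographic up to
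permuting and reversing coordinates. Let $i_0$ be its leading coordinate.
Suppose that $i_0\ne0$. Then at most two of the intervals $I_{0,s}$ with
$s\in Z_0$ contain a marker. Otherwise two of them would consist of markers
only, and all the runs with one value of $z_0$ would precede all those with
another, contradicting the choice of $i_0$. We discard these values of $s$.

In either case, the $j$ coordinates other than $i_0$ give $j$ successive
groups of at least $|y|$ intervals of letters. The values of $z_{i_0}$ give
$|y|+2$ disjoint intervals of positions. In each of them, and for each choice
of one interval of letters per group, there is a run that meets all the
chosen intervals. Pick rows $R_1<\dots<R_{|y|}$ among the intervals of
letters, with $R_{v_i}$ in the $i$th group. The first interval of positions
supplies an increasing factor as in Lemma~\ref{lem_find}, and the later ones
supply the columns. So $x$ contains $y$, a contradiction.

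\medskip\noindent
\emph{The repeats.}
Bisect $[n]$ repeatedly, to get a binary tree of intervals of depth
$\lceil\log_2n\rceil$. Join each repeat by a \emph{link} to the previous
copy of its letter, and assign this link to the smallest interval of the
tree that contains both its ends. For each position, record the depth of the
interval of its link to the left and that of its link to the right, if these
links exist. There are at most $(C\log n)^{2n}$ possible records. The record
determines, for each interval, the set of left ends and the set of right
ends of its links.

The links of one interval all cross its midpoint, so they carry distinct
letters. Read at the right ends, these letters form a permutation. It avoids
$v1w$, since otherwise the left end of the link playing the letter $1$ would
complete an occurrence of $y$. There are fewer than $n$ links in total, so
by Theorem~\ref{thm_MT} there are at most $C^n$ choices for all these
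permutations together.

Now go through the intervals in the order of their midpoints. When we reach
an interval, all the letters to the left of its midpoint are known, and its
permutation assigns the letters at the left ends to the right ends. Thus $x$
is determined by $P(x)$, the record and the permutations.
\end{proof}

\section{Ordered graphs}\label{sec_graphs}

An \emph{ordered graph} is a graph with a linear order on its vertices,
taken up to order-preserving isomorphism. A class $\cP$ of ordered graphs is
\emph{hereditary} if it is closed under deleting vertices, and $\cP_n$
denotes the set of its members with $n$ vertices.

The obstacle to an exponent other than $1-1/k$ is that deleting vertices may
produce a subclass that grows faster. For instance, disjoint triangles whose
vertices form a $3$-order of exponent $\beta\le3/2$ give exponent
$\beta/3$, but deleting one vertex of each gives a matching, and exponent up
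to $1/2$. We get around this by using a tree in which the constrained
vertices separate the unconstrained ones.

\begin{proof}[Proof of Theorem~\ref{thm_graphs}]
Let $f\ge1$ be the integer with $\frac{f+1}{f+2}\le\alpha<\frac{f+2}{f+3}$.
Since $\frac{f+2}{f+3}\le\frac{2f+1}{2f+2}$, we have
$0<\alpha(f+1)-f<1/2$. Choose $D>2$ so large that
$$
\gamma=\alpha(f+1)-f+\frac{\alpha(f+2)-(f+1)}{D-2}
$$
is at most $1/2$. Let $\cD$ be given by Proposition~\ref{prop_orders} with
$k=2$, so that $\beta_j=1+(j-2)\gamma$ for $j\ge2$. Then
\begin{equation}\label{eq_tree}
\beta_j+(j-1)f\le\alpha\bigl(j+(j-1)f\bigr)\qquad\text{for }2\le j\le D,
\end{equation}
with equality for $j=D$. Indeed, both sides are affine in $j$, the case
$j=2$ is the inequality $f+1\le\alpha(f+2)$, and $\gamma$ was chosen to give
equality at $j=D$.

Let $T$ be the tree with centre $1$, whose neighbours are $2,\dots,D$, and
with a path of $f$ further vertices attached to each of these neighbours.
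It has $h=D+(D-1)f$ vertices, which we number $1,\dots,h$. Take $m$ disjoint
copies of $T$. Order their vertices so that all the copies of vertex $1$
come first, then all the copies of vertex $2$, and so on. Such an ordered
graph is the same thing as an $h$-order on the set of copies. We require
that its first $D$ orders form a member of $\cD$, and leave the others free.
Let $\cP$ be the class of all ordered subgraphs, induced or not, of these
graphs.

By construction,
$$
|\cP_{hm}|\ge|\cD_m|\,(m!)^{(D-1)f}\ge c^mm^{\alpha hm}.
$$
All degrees are at most $D$, so $|\cP_{n+1}|\le(n+1)^D|\cP_n|$. Hence
$|\cP_n|\ge c^nn^{\alpha n}$ for all $n$.

For the upper bound, note that each component of a member of $\cP_n$ is a
copy of a subtree $U$ of $T$. Label each vertex by the vertex of $T$ that it
comes from and by the subtree $U$ of its component. There are at most $C^n$
such labellings. The graph is determined by its labelling and, for each $U$,
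by the $|U|$-order formed by the $m_U$ copies of $U$. It suffices to show
that this $|U|$-order can be chosen in at most $C^{m_U}n^{\alpha|U|m_U}$
ways, because $\sum_U|U|m_U=n$.

If $U$ is a single vertex or omits the centre, then $|U|\le f+1$, and so
$|U|-1\le\alpha|U|$. The trivial bound $(m_U!)^{|U|-1}$ is then enough.
Otherwise, $U$ contains the centre and has $j\ge2$ vertices in $[D]$. Being
connected, it has $g\le(j-1)f$ other vertices. By
Proposition~\ref{prop_orders}, there are at most
$C^{m_U}n^{(\beta_j+g)m_U}$ choices. Since $\alpha<1$ and $g\le(j-1)f$,
inequality~\eqref{eq_tree} gives $\beta_j+g\le\alpha(j+g)=\alpha|U|$, as
required.
\end{proof}

\begin{example*}
The smallest instance of this construction has $f=1$ and $D=3$. Here $T$ is
a path on five vertices, whose three inner vertices are constrained. The
exponent is $(3+\gamma)/5$, and as $\gamma$ runs over $[1/3,1/2]$ it takes
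every value from $2/3$ to $7/10$.
\end{example*}

\section{Final remarks}\label{sec_final}

We have shown that the exponents of pattern classes of modified ascent
sequences form the set $\{0\}\cup[1/3,1]$, and that single patterns give
only the exponents $1-1/j$ and $1$. There are countably many finite sets of
patterns, so most exponents need an infinite set. Is the exponent of
$\Modasc(B)$ rational whenever $B$ is finite? For special patterns of rank
$j\ge2$, it would also be interesting to determine $|\Modasc_n(y)|$ up to an
exponential factor.

For ordered graphs, Problem~\ref{prob_bbm} has a positive answer for
$k=1$~\cite{TW} and, by Theorem~\ref{thm_graphs}, a negative answer for
every $k\ge3$. We have not settled the case $k=2$. Our construction does not
reach it, because it contains paths on three vertices that are ordered
freely, and these already give exponent $2/3$. We conjecture that no
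hereditary class of ordered graphs has an exponent strictly between $1/2$
and $2/3$. If so, the exponents below $1$ would form the set
$\{0,1/2\}\cup[2/3,1)$.

\end{document}
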